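\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Closed form of the semiclassical modes of Hawking radiation for any number of shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Kraus--Wilczek treatment of Hawking radiation we obtain in closed form the modes regular on the horizon, for any number of self-gravitating outgoing massless shells. This is made possible by a gauge outside the Painlev\'e family. The modes have no caustics and solve a wave equation exactly. Their Bogoliubov coefficients are computed with no late time expansion and no saddle point, using either the exterior or the interior hamiltonian. They factorize in the jumps of the horizon area, which gives a mode interpretation to the multiple emission exponent. For one shell we find that at thermal frequencies the accepted ratio $|\beta/\alpha|$ and the normalization condition used with it both miss a term as large as the back reaction itself. The two terms cancel in the flux. We prove that the same term is present for the Painlev\'e modes.
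\end{abstract}

\section{Introduction}

Kraus and Wilczek \cite{KW} included energy conservation in Hawking's calculation by replacing the free modes with the exponential of the reduced action of a self-gravitating shell. Keski-Vakkuri and Kraus \cite{KVK} evaluated the time Fourier transform of these modes at the saddle point and found, with $G=c=1$,
\begin{equation}\label{old}
|\beta/\alpha|^2\simeq e^{-8\pi\omega(M-\omega/2)/\hbar},
\end{equation}
which was later read as a tunneling probability \cite{PW}. They used the correction in the high energy tail. Among the effects left out they listed the corrections to the saddle point and the interaction between emitted particles.

The reduction of the action was made precise in \cite{FLW,FM}. Menotti \cite{M1} proved that the reduced momentum is the same in all Painlev\'e gauges. He also recovered eq.(\ref{old}) from the first two terms of a late time expansion, with either the exterior or the interior mass as hamiltonian. In \cite{M2} he derived the expansion from a convergent iteration and showed that the modes develop caustics at large radii. In these papers the regular modes are known implicitly, and for one shell only. For two shells the imaginary part of the action is known \cite{FM}, but its interpretation in terms of modes is left open at the end of \cite{M1}.

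Here we solve the mode problem for $n$ outgoing massless shells. The regular mode at radius $R$ is
\begin{equation}\label{intro}
v=\Big(1+\sum_{j=1}^nP_je^{-\theta_j}\Big)^{i(R^2-4M^2)/2\hbar},
\end{equation}
where the $P_j>0$ label the mode and $\theta_j$ is the time at which shell $j$ reaches $R$, measured in units of the inverse surface gravity. The Fourier transform of (\ref{intro}) is a Dirichlet integral. It gives the Bogoliubov coefficients, with prefactor and phase, for every $n$ and to all orders in $\omega/M$. In particular the back reaction term $4\pi\omega^2/\hbar$ in eq.(\ref{old}) turns out to be multiplied, at thermal frequencies, by $\coth(4\pi M\omega/\hbar)$.

We use several ideas due to others. The gauge independent reduction to masses and conjugate times goes back to Kuchar \cite{Kuchar}. It was carried out for one shell in \cite{Hajicek,LWF} and for any number of null shells in \cite{HK}. The conjugacy of horizon area and boost angle \cite{CT} was applied to Hawking radiation by Massar and Parentani \cite{MP}, who obtained the ratio of the rates of a transition and its reverse from the form of the modes near the horizon. The area also appears as a boost generator in the canonical theory of null surfaces \cite{CFL}. A finite difference equation in the area of a null shell, different from ours, was studied in the WKB approximation in \cite{BBN}. As far as we know, the closed form (\ref{intro}) and the coefficients which follow from it are new.

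In Sect.\ref{action} we derive the reduced action for $n$ massive or massless shells without imposing $L=1$. In Sect.\ref{motion} we choose the gauge and map the massless shells to free particles. Sect.\ref{modes} constructs the modes and Sect.\ref{bog} gives their Bogoliubov coefficients. In Sect.\ref{late} we return to the Painlev\'e modes and the Killing time. An error estimate is given in Appendix A.

\section{The reduced action}\label{action}

We write the metric as
\begin{equation}
ds^2=-N^2dt^2+L^2(dr+N^rdt)^2+R^2d\Omega^2,
\end{equation}
with $L$ and $R$ continuous. The coordinate $r$ runs over a bounded interval, at the ends of which $R$ is fixed. The shells are at $\hat r_1<\dots<\hat r_n$ and have rest masses $m_j$. The kinetic part of the action is the integral of
\begin{equation}
\Theta=\sum_j\hat p_j\,\delta\hat r_j+\int(\pi_L\,\delta L+\pi_R\,\delta R)\,dr .
\end{equation}
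In terms of $z_\pm=R'/L\pm\pi_L/R$, the sum and the difference of the two constraints \cite{FMP,KW} are
\begin{equation}\label{constraints}
Rz_\pm'+\frac L2(z_\pm^2-1)\mp z_\pm\pi_R
=-\sum_j\Big(V_j\pm\frac{\hat p_j}{L}\Big)\delta(r-\hat r_j),
\end{equation}
where $V_j=\sqrt{\hat p_j^2/L^2+m_j^2}$. They imply that the mass ${\cal M}$ defined by
\begin{equation}\label{mass}
z_+z_-=1-2{\cal M}/R
\end{equation}
is constant in $r$ between the shells. We call $M_j$ its value in the region just outside shell $j$. Thus $M_0=M$ is the interior mass and $M_n=H$ the exterior mass.

Our only restriction on the gauge is $z_+>0$. This means that the slice stays in the part of each Schwarzschild region covered by the advanced time $t_+$, which includes the future horizon.

Set $R_j=R(\hat r_j)$ and $\Pi_j=-\Delta\log z_+$, where $\Delta$ is the outer value minus the inner value at shell $j$. From eq.(\ref{constraints}) we have $\Delta z_+\Delta z_-=m_j^2/R_j^2$. Eliminating $z_-$ with eq.(\ref{mass}) gives
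\begin{equation}\label{Pi}
(1-e^{-\Pi_j})\big[R_j-2M_{j-1}-(R_j-2M_j)e^{\Pi_j}\big]=\frac{m_j^2}{R_j}.
\end{equation}
The gauge does not appear in this equation. Its two roots correspond to the two directions of motion, and for an outgoing massless shell
\begin{equation}\label{Pinull}
\Pi_j=\log\frac{R_j-2M_{j-1}}{R_j-2M_j}.
\end{equation}

We use the generating function of \cite{FM}, changed by a total derivative so as to be regular on the future horizon:
\begin{equation}
F=L\pi_L-RR'\log z_+ .
\end{equation}
From $\pi_L=R(z_+-z_-)/2$, $R'=L(z_++z_-)/2$ and eq.(\ref{mass}) we have
\begin{equation}
L\,\delta\pi_L-RR'\frac{\delta z_+}{z_+}
=\frac L2\Big(z_+-\frac1{z_+}\Big)\delta R+\frac L{z_+}\delta{\cal M}.
\end{equation}
We also have $\delta(RR')=(R\,\delta R)'$. Taking $\pi_R$ from the upper eq.(\ref{constraints}), we obtain between the shells
\begin{equation}\label{identity}
\pi_L\delta L+\pi_R\delta R=\delta F+(R\,\delta R\,\log z_+)'-\frac L{z_+}\delta{\cal M}.
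\end{equation}
We integrate in $r$ and discard $\delta\int F\,dr$. At shell $j$ there remains
\begin{equation}
(\hat p_j+\Delta F)\,\delta\hat r_j-\Delta(R\,\delta R\,\log z_+)=R_j\Pi_j\,\delta R_j ,
\end{equation}
where we used $L\Delta\pi_L=-\hat p_j$ and, on each side, $\delta R=\delta R_j-R'\delta\hat r_j$.

The last term of eq.(\ref{identity}) has a simple meaning. Let $e_0$ and $e_1$ be the unit normal and the unit tangent of the slice. Then $z_+=(e_1-e_0)R$, while $(e_1-e_0)t_+=0$ and $\nabla t_+\cdot\nabla R=1$. Hence $L/z_+=t_+'$.

We now choose in each region a stationary time
\begin{equation}\label{time}
T=t_+-b(R,{\cal M}),
\end{equation}
with $b$ real analytic for $R,{\cal M}>0$. We call $\tau_j$ the increase of $T$ along the slice across region $j$. The function $b$ contributes at shell $j$ the term
\[
b(R_j,M_j)\,\delta M_j-b(R_j,M_{j-1})\,\delta M_{j-1},
\]
from which we subtract the variation of $\int_{M_{j-1}}^{M_j}b(R_j,{\cal M})\,d{\cal M}$. Up to an exact form the result is
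\begin{equation}\label{reduced}
\Theta=\sum_{j=1}^np_j\,\delta R_j-\sum_{j=0}^n\tau_j\,\delta M_j,\qquad
p_j=R_j\Pi_j-\int_{M_{j-1}}^{M_j}\partial_Rb(R_j,{\cal M})\,d{\cal M}.
\end{equation}
The boundary terms add $-H\,dT+M\,dT'$, where $T$ and $T'$ are the Killing times at the outer and the inner boundary.

The choice of $L$ and $R$ enters eq.(\ref{reduced}) only through the $\tau_j$. For the Painlev\'e time $\partial_Rb=(1+\sqrt{2{\cal M}/R})^{-1}$, and for one shell
\begin{equation}
p=R\,\Pi+\sqrt{2MR}-\sqrt{2HR}+R\log\frac{\sqrt R+\sqrt{2H}}{\sqrt R+\sqrt{2M}} .
\end{equation}
With the outgoing root of eq.(\ref{Pi}) this is the momentum $p_c$ of \cite{M1}. Its universality therefore requires neither $L=1$ nor $n=1$. A different $b$ adds to it a term which is real and analytic across the horizon.

Eq.(\ref{reduced}) also gives the imaginary part of the action for any number of crossing shells. We introduce the areas divided by $8\pi$,
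\begin{equation}
\rho_j=R_j^2/2,\qquad a_j=2M_j^2 .
\end{equation}
Suppose that all shells are outgoing and satisfy $m_j<M_j-M_{j-1}$ before and after each crossing. Then $e^{\Pi_j}$ is negative precisely for $a_{j-1}<\rho_j<a_j$, and there the usual prescription gives ${\rm Im}\,p_j=\pi R_j$ \cite{FM}.

Let $\mu_j$ be the length of the part of $[a_{j-1},a_j]$ lying below $\rho_j$. Between crossings ${\rm Im}\sum p_jdR_j=\pi\,d\sum\mu_j$. At a crossing $\rho_j=\rho_{j+1}$ and only $a_j$ changes, which leaves $\mu_j+\mu_{j+1}$ unaltered. For a path which takes all shells from $R<2M$ to $R>2H$ we thus have
\begin{equation}\label{imaginary}
{\rm Im}\int\sum_jp_j\,dR_j=2\pi(H^2-M^2).
\end{equation}
This was proved in \cite{FM} for $n\le2$.

\section{The equations of motion}\label{motion}

From now on the shells are massless and outgoing. We choose
\begin{equation}\label{b}
b=2R-4{\cal M}\log\Big(1+\frac R{2{\cal M}}\Big),\qquad
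\partial_Rb=\frac{2R}{R+2{\cal M}}.
\end{equation}
The radial metric induced on a surface of constant $T$ is $16{\cal M}R\,dR^2/(R+2{\cal M})^2$. These surfaces are thus spacelike and regular for all $R>0$. With $\rho=R^2/2$ and $a=2{\cal M}^2$, the outgoing light rays $dt_+/dR=2R/(R-2{\cal M})$ obey
\begin{equation}\label{ray}
4{\cal M}\,\frac{d\rho}{dT}=\rho-a .
\end{equation}

We take $M$ as a datum and fix the gauge by $\tau_1=\dots=\tau_n=0$. This restricts only the points where the slice meets the shells and the outer boundary. Near each shell the slice may be deformed, as in \cite{FM}, to satisfy the jump conditions. By eqs.(\ref{Pinull},\ref{reduced},\ref{b}) the action becomes
\begin{equation}\label{q}
\int\Big(\sum_jq_j\,d\rho_j-H\,dT\Big),\qquad
q_j=\log\frac{\rho_j-a_{j-1}}{\rho_j-a_j}.
\end{equation}
Since $e^{q_j}-1=2(e^{\Pi_j}-1)(M_j+M_{j-1})/(R_j+2M_j)$, the condition $\hat p_j>0$ is equivalent to $q_j>0$.

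Unlike its Painlev\'e counterpart, eq.(\ref{q}) can be solved for the masses:
\begin{equation}
a_j=e^{-q_j}a_{j-1}+(1-e^{-q_j})\rho_j .
\end{equation}
This recursion defines $H=\sqrt{a_n/2}$ as an analytic function on the whole domain $0<\rho_1<\dots<\rho_n$, $q_j>0$, inside and outside the horizons.

We now remove the interaction between the shells. Set $c_j=\exp(q_{j+1}+\dots+q_n)$, with $c_n=1$, and
\begin{equation}\label{XP}
P_j=c_{j-1}-c_j,\qquad X_j=\frac{\rho_j-a_j}{c_j}=\frac{\rho_j-a_{j-1}}{c_{j-1}}.
\end{equation}
The two expressions for $X_j$ give
\begin{equation}\label{sigma}
\sigma_j\equiv a_j-a_{j-1}=X_jP_j,\qquad \rho_{j+1}-\rho_j=c_j(X_{j+1}-X_j).
\end{equation}
Thus the $X_j$ are ordered as the shells are, and the $P_j$ take all positive values. The inverse map is
\begin{equation}
c_j=1+\sum_{i>j}P_i,\qquad \rho_j=a_0+X_j+\sum_iP_i\min(X_i,X_j).
\end{equation}
Writing $q_j=\log c_{j-1}-\log c_j$ and summing by parts we find
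\begin{equation}\label{canonical}
\begin{split}
\sum_j\rho_j\,dq_j&=(a_0+c_0X_1)\frac{dc_0}{c_0}+\sum_{j=1}^{n-1}(X_{j+1}-X_j)\,dc_j\\
&=\sum_jX_j\,dP_j+a_0\,d\log c_0 .
\end{split}
\end{equation}
As $a_0$ is fixed, the transformation is canonical. By eq.(\ref{sigma}) the hamiltonian is given by
\begin{equation}\label{free}
2H^2=2M^2+\sigma,\qquad \sigma=\sum_j\sigma_j=\sum_jX_jP_j .
\end{equation}
In the time $\theta=T/4H$, which is conjugate to $2H^2$, the motion is $X_j\propto e^{\theta}$, $P_j\propto e^{-\theta}$. This holds at any distance from the horizon and for any energies.

\section{The regular modes}\label{modes}

Following \cite{KW}, we define a regular mode by giving positive values to the momenta at $T=0$. It starts as $\exp(i\sum q_j\rho_j/\hbar)$, which is smooth across all the horizons. Giving the $q_j$ is the same as giving the $P_j$. In this section $\rho_j,q_j,X_j,P_j$ denote initial values.

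We analyze the mode at a fixed $\rho$, and set $x=\rho-a_0>0$. An observer there is crossed by the shells in the order $n,\dots,1$. We give him a clock which reads $T/4H$ before the first crossing. It always advances by $dT/4{\cal M}$, where ${\cal M}$ is the mass of the region he is in. Let $\theta_j$ be its reading when shell $j$ passes.

Shells $j$ and $j+1$ both follow eq.(\ref{ray}) in region $j$, and they start at the same $T$. Hence
\begin{equation}\label{times}
\theta_n=\log\frac{\rho-a_n}{\rho_n-a_n},\qquad
\theta_j-\theta_{j+1}=\log\frac{\rho_{j+1}-a_j}{\rho_j-a_j}=\log\frac{X_{j+1}}{X_j},
\end{equation}
that is $X_j=(x-\sigma)e^{-\theta_j}$. Multiplying by $P_j$ and summing gives a linear equation for $\sigma$. Its solution is
\begin{equation}\label{solution}
x-\sigma=\frac xY,\qquad X_j=\frac xY\,e^{-\theta_j},\qquad Y=1+\sum_jP_je^{-\theta_j}.
\end{equation}
Thus the boundary value problem has exactly one solution for all $x>0$, all $P_j>0$ and all real $\theta_1>\dots>\theta_n$. There are no caustics.

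The space part of the action, including the initial term, is
\begin{equation}
W=\sum_j\Big[q_j\rho_j+\int_{\rho_j}^{\rho}\log\frac{\rho'-a_{j-1}}{\rho'-a_j}\,d\rho'\Big].
\end{equation}
It is stationary in the $\rho_j$ by eq.(\ref{q}). By eq.(\ref{times}), $\partial W/\partial a_j=\theta_j-\theta_{j+1}$ for $1\le j<n$, and $\partial W/\partial a_n=\theta_n$. The full action, without the background term and an irrelevant constant, is
\begin{equation}
S=W-\sum_j\sigma_j\theta_j-a_0\log c_0 .
\end{equation}
Using eq.(\ref{canonical}) we find
\begin{equation}
dS=\sum_jX_j\,dP_j-\sum_j\sigma_j\,d\theta_j+\log\frac x{x-\sigma}\,dx .
\end{equation}
By eq.(\ref{solution}) the right hand side is $d(x\log Y)$. When all $\theta_j\to0$ we have $\rho_j\to\rho$ and $S\to x\log c_0$, so the integration constant vanishes. We conclude that
\begin{equation}\label{mode}
S=x\log Y,\qquad v_P=e^{iS/\hbar}=\Big(1+\sum_jP_je^{-\theta_j}\Big)^{ix/\hbar}.
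\end{equation}

For another ordering of the shells we keep the same labels $P_j$ and obtain the initial momenta from eq.(\ref{XP}) in that ordering. The result is again (\ref{mode}). The $n!$ orderings therefore join into one analytic function on $\mathbb R^n$.

The Hamilton--Jacobi equation is $\sigma=x(1-e^{-q})$, with $q=\partial S/\partial x$ and $\sigma=-\sum\partial S/\partial\theta_j$. Quantizing it with $x$ on the left gives
\begin{equation}\label{wave}
i\hbar\sum_j\frac{\partial v}{\partial\theta_j}=x\,\big[v(x)-v(x+i\hbar)\big].
\end{equation}
On the mode (\ref{mode}) both sides equal $x(1-1/Y)v_P$. Thus the exponential of the classical action is an exact solution of the wave equation (\ref{wave}).

\bigskip

We now take $H$ as the datum and $-M$ as the hamiltonian, with $\tau_0=\dots=\tau_{n-1}=0$. The clock is set to read $T'/4M$ after the last crossing. Then $\theta_1'=\log[x/(\rho_1-a_0)]$, and the differences of the $\theta'_j$ are still given by eq.(\ref{times}). With $x'=\rho-a_n=x-\sigma$ and $P_j'=P_j/c_0$ we get
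\begin{equation}
\theta_j'=\theta_j+\log\frac x{c_0x'},\qquad P_j'e^{-\theta_j'}=\frac{\sigma_j}x .
\end{equation}
The action is now $S'=W-\sum\sigma_j\theta_j'-a_n\log c_0$. It equals $S-\sigma\log(x/x')=x'\log(x/x')$, so that
\begin{equation}\label{innermode}
v'_{P'}=\Big(1-\sum_jP_j'e^{-\theta_j'}\Big)^{-ix'/\hbar}.
\end{equation}
We use this expression wherever the bracket is positive. At the early times for which $\sigma>a_n$ it is understood as an analytic continuation.

\section{The Bogoliubov coefficients}\label{bog}

The hamiltonians $H$ and $2H^2$ have the same stationary modes. We can therefore expand $v_P$ in stationary modes by a Fourier transform in the $\theta_j$. We set $y_j=P_je^{-\theta_j}$ and use the Dirichlet integral
\begin{equation}
\int_{y_j>0}\Big(1+\sum_jy_j\Big)^{-w}\prod_jy_j^{s_j-1}dy_j
=\frac{\Gamma(w-\sum_js_j)}{\Gamma(w)}\prod_j\Gamma(s_j),
\end{equation}
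with $s_j=\epsilon-i\sigma_j/\hbar$ and $w=(n+1)\epsilon-ix/\hbar$. The regulating factor is bounded by $1$ and tends to $1$ as $\epsilon\to0^+$. The limit is therefore the Fourier transform in the sense of distributions. For real $\sigma_j\ne0$ of either sign, with $\sigma=\sum\sigma_j<x$, it is
\begin{equation}\label{FT}
\int d^n\theta\;e^{i\sum\sigma_j\theta_j/\hbar}\,v_P
=u_\sigma(x)\prod_jP_j^{i\sigma_j/\hbar}\,e^{\pi\sigma_j/2\hbar}\,\Gamma(-i\sigma_j/\hbar),
\end{equation}
where
\begin{equation}
u_\sigma(x)=e^{-\pi\sigma/2\hbar}\,\frac{\Gamma(-i(x-\sigma)/\hbar)}{\Gamma(-ix/\hbar)} .
\end{equation}
We have $u_\sigma(x+i\hbar)=(1-\sigma/x)u_\sigma(x)$, so $u_\sigma$ is a stationary solution of eq.(\ref{wave}). By Stirling's formula it behaves as $(x/\hbar)^{i\sigma/\hbar}$ at large $x$, that is as an outgoing wave of unit amplitude. All the dependence on the radius of observation is contained in $u_\sigma$.

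For the interior mode (\ref{innermode}) we use
\begin{equation}
\int_{y_j>0,\;\sum y_j<1}\Big(1-\sum_jy_j\Big)^{w}\prod_jy_j^{s_j-1}dy_j
=\frac{\Gamma(1+w)\prod_j\Gamma(s_j)}{\Gamma(1+w+\sum_js_j)},
\end{equation}
with $w=-ix'/\hbar$. The result is eq.(\ref{FT}) with $P_j$ replaced by $P_j'$ and $u_\sigma$ by $(x'/x)u_\sigma$, which has the same behavior at infinity. The two hamiltonians thus give identical coefficients.

At large $x$, with $xe^{-\theta}$ fixed, the one shell regular mode tends to $\exp(iPxe^{-\theta}/\hbar)$. In the scalar product $i\int d\theta\,(\phi_1^*\partial_\theta\phi_2-\phi_2\partial_\theta\phi_1^*)$ the regular and the stationary modes are then normalized by the factors $(4\pi P)^{-1/2}$ and $(4\pi|\sigma|)^{-1/2}$. We use one such factor for each shell. By eq.(\ref{FT}) the $n$ shell coefficient is $\prod_j\gamma(\sigma_j,P_j)$, with
\begin{equation}\label{gamma}
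\gamma(\sigma,P)=\frac1{2\pi\hbar}\sqrt{\frac{|\sigma|}P}\;P^{i\sigma/\hbar}\,e^{\pi\sigma/2\hbar}\,\Gamma(-i\sigma/\hbar).
\end{equation}
From $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ we get
\begin{equation}\label{gamma2}
|\gamma(\sigma,P)|^2=\frac1{2\pi\hbar P}\,\frac1{|1-e^{-2\pi\sigma/\hbar}|}.
\end{equation}
Positive $\sigma$ gives the $\alpha$ coefficients and negative $\sigma$ the $\beta$ coefficients.

\bigskip

Consider first one shell. The Killing frequency $\nu=H-M>-M$ corresponds to $\sigma(\nu)=4M\nu+2\nu^2$. Normalizing in $\nu$ multiplies eq.(\ref{gamma2}) by $d\sigma/d\nu=4H$. By the phase of eq.(\ref{gamma}), a wave packet of frequency $\nu$ arrives at the Killing time $t=4H\log P$ plus terms independent of $P$. Hence, for any label $k$ which increases with $P$,
\begin{equation}\label{main}
|\gamma_{\nu k}|^2=\frac1{2\pi\hbar}\Big(\frac{\partial t}{\partial k}\Big)_\nu\;
\frac1{|1-e^{-2\pi\sigma(\nu)/\hbar}|}.
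\end{equation}
The factor $\partial t/\partial k$ converts a sum over modes into a time interval. We call ${\cal N}_\alpha$ and ${\cal N}_\beta$ the last factor of eq.(\ref{main}) at $\nu=\omega$ and at $\nu=-\omega$. For all $0<\omega<M$,
\begin{equation}
{\cal N}_\alpha=\frac1{1-e^{-D_+}},\qquad {\cal N}_\beta=\frac1{e^{D_-}-1},\qquad
D_\pm=\frac{8\pi\omega}\hbar\Big(M\pm\frac\omega2\Big).
\end{equation}
Eq.(\ref{old}) is therefore replaced by
\begin{equation}\label{ratio}
\frac{{\cal N}_\beta}{{\cal N}_\alpha}=e^{-D_-}\,\frac{1-e^{-D_+}}{1-e^{-D_-}} .
\end{equation}
In the high energy tail the last factor tends to $1$ and we recover the result of \cite{KVK}. At fixed $D=8\pi M\omega/\hbar$ we have instead
\begin{equation}\label{coth}
\frac{{\cal N}_\beta}{{\cal N}_\alpha}=e^{-D}\Big[1+\frac{4\pi\omega^2}\hbar\coth\frac D2+O(\hbar^2/M^4)\Big],
\end{equation}
whereas eq.(\ref{old}) has $1$ in place of $\coth(D/2)$. The saddle point misses this term because its large parameter is $D$, which is of order one for a typical quantum. The ratio $|\beta/\alpha|^2$ itself also contains the ratio of the two factors $\partial t/\partial k$. To this order that adds a term linear in $\omega/M$, which cannot compensate the difference.

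In \cite{M1,M2} the flux is deduced from the ratio through the usual normalization condition, which here would read ${\cal N}_\alpha-{\cal N}_\beta=1$. At a given $M$ this fails at the same order:
\begin{equation}
{\cal N}_\alpha-{\cal N}_\beta=1-\frac{2\pi\omega^2}{\hbar\sinh^2(D/2)}+O(\hbar^2/M^4).
\end{equation}
The reason is that $\alpha$ connects the masses $M$ and $M+\omega$, while $\beta$ connects $M$ and $M-\omega$. The exact relations compare coefficients which connect the same two masses:
\begin{equation}
{\cal N}_\alpha(M-\omega,\omega)-{\cal N}_\beta(M,\omega)=1,\qquad
\frac{{\cal N}_\beta(M,\omega)}{{\cal N}_\alpha(M-\omega,\omega)}=e^{-D_-}.
\end{equation}
The second one is the detailed balance relation of \cite{MP}.

Since eq.(\ref{main}) gives $|\beta|^2$ itself, we need no normalization condition to find the flux. The number of quanta $\int|\beta_{\omega k}|^2dk$ per unit time is
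\begin{equation}\label{flux}
F(\omega)\,d\omega=\frac{d\omega}{2\pi\hbar}\,\frac1{e^{8\pi\omega(M-\omega/2)/\hbar}-1},\qquad 0<\omega<M .
\end{equation}
This is the formula stated in \cite{M1}. At thermal frequencies the two terms omitted in its earlier derivation cancel.

\bigskip

We turn to $n$ shells. Take $\sigma_j>0$ with $\sum\sigma_j<2M^2$. By eq.(\ref{free}), the component of the mode with frequencies $-\sigma_j$ connects the masses $M$ and $M-\Omega$, where $\sum\sigma_j=2M^2-2(M-\Omega)^2$. Eq.(\ref{gamma2}) gives exactly
\begin{equation}\label{many}
\prod_j\left|\frac{\gamma(-\sigma_j,P_j)}{\gamma(\sigma_j,P_j)}\right|^2
=\exp\Big(-\frac{4\pi}\hbar\big[M^2-(M-\Omega)^2\big]\Big).
\end{equation}
The exponent is $-2/\hbar$ times the imaginary part (\ref{imaginary}) for these two masses. It does not depend on $n$, on the $P_j$ or on how the energy is shared. For massless shells this is the mode interpretation asked for in \cite{M1}.

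Moreover the $n$ shell coefficient is the $n$-fold product of (\ref{gamma}), and (\ref{gamma}) is Hawking's coefficient for a free field with $\sigma$ in place of $4M\omega$. The symmetrized modes for all $n$ are thus those of a single linear Bogoliubov transformation in Fock space, although the gravitational interaction of the shells has been kept in full.

Suppose, as in \cite{KW}, that the state is the vacuum of the regular modes. For this transformation it is known \cite{Wald} that narrow outgoing wave packets have independent occupation numbers, with weight $e^{-2\pi\sigma/\hbar}$ per quantum. Then eq.(\ref{many}) is the probability of a given set of quanta relative to that of none. The independence holds in the area jumps $\sigma_j$. In terms of the energies, two quanta show the extra factor $e^{8\pi\omega_1\omega_2/\hbar}$ noticed in the tunneling picture \cite{ZCYZ}.

\section{The late time expansion}\label{late}

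One may suspect that the new term in eq.(\ref{coth}) comes from the gauge (\ref{b}), from the time $\theta$ or from the ordering in eq.(\ref{wave}). We show that it does not. We take one shell and any time of the form (\ref{time}), in particular the Painlev\'e time. As in \cite{KW,M1} we impose $p=k>0$ at $t=0$, and we perform the Fourier transform in the Killing time $t$ at a fixed $R>2M$.

We shall prove the following. Let $\hbar\to0$ with $\lambda=4M\nu/\hbar$ in a compact set which excludes $0$. Then, for the WKB mode (\ref{wkb}) below, eq.(\ref{main}) holds with relative error $O(\hbar^{2-\varepsilon})$ for every $\varepsilon>0$. The back reaction terms are of order $\hbar$, so they are all determined.

Let $E=H-M$ and let $R_0$ be the initial radius. By eq.(\ref{reduced}) we have $p=Rq+g(R,E)$, with $g$ analytic and $g(R,0)=0$. The initial condition reads
\begin{equation}
R_0q+g(R_0,E)=k,\qquad \frac{R_0^2}2=2H^2+\frac{\sigma(E)}{e^q-1}.
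\end{equation}
At $E=0$ it reduces to $2Mq=k$. By the implicit function theorem $q$ and $R_0$ are analytic in $E$ and $k$ near $E=0$.

A primitive of $q\,d\rho$ is $(\rho-a_0)\log(\rho-a_0)-(\rho-a_1)\log(\rho-a_1)$. At the initial point both $\rho-a_0$ and $\rho-a_1$ equal $E$ times a positive analytic function. Hence
\begin{equation}\label{W}
W\equiv kR_0+\int_{R_0}^Rp\,dR=-\sigma(E)\log E+B(E,k),
\end{equation}
with $B=B_0+B_1E+B_2E^2+\cdots$ real and analytic. Denoting partial derivatives by subscripts, we have $t=W_E$, $R_0=W_k$ and $S=W-Et$. The function $J(E)=W_{kE}=(\partial t/\partial k)_E$ is analytic at $E=0$, and $J(0)=2/(1-e^{-k/2M})>0$.

At this accuracy the WKB amplitude $A$ is needed. Conservation of the current requires $EA^2|dt|=|dR_0|$. The mode and its coefficients are therefore
\begin{equation}\label{wkb}
v=Ae^{iS/\hbar},\qquad A^2=\frac{J}{-EW_{EE}},\qquad
\gamma_{\nu k}=\frac{\sqrt{|\nu|}}{2\pi\hbar}\int dt\,\chi(t)\,e^{i(\nu+i0)t/\hbar}\,v .
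\end{equation}
Without back reaction $A$ is the usual $1/\sqrt k$. The smooth function $\chi$ selects late times. It is independent of $\hbar$, vanishes for $t<t_*$ and equals $1$ for $t>t_*+1$, with $t_*$ large.

We choose units in which $4M=1$, so that $\sigma=E+2E^2$, and set $E=\hbar z$. Eq.(\ref{W}) gives
\begin{equation}\label{tz}
t=t_0-\log z+\hbar w'(z)+O(\hbar^2z^2),\qquad w(z)=Qz^2-2z^2\log z,
\end{equation}
where $t_0=B_1-1-\log\hbar$ and $Q=B_2-2\log\hbar$. With $y=e^{t_0-t}$ we have $z=y+\hbar yw'(y)+\cdots$. Integrating $\partial S/\partial t=-E$ gives $S=B_0+\hbar y+\hbar^2w(y)+\cdots$. Furthermore $-EW_{EE}=1-\hbar yw''+\cdots$ and $J=J(0)(1+\hbar J_1y+\cdots)$, with $J_1$ real. To first order the mode is
\begin{equation}\label{v1}
v_1=\sqrt{J(0)}\,e^{iB_0/\hbar}\,e^{iy}\Big[1+\hbar\Big(iw+\frac12yw''+\frac12J_1y\Big)\Big].
\end{equation}
In Appendix A we show that replacing $\chi v$ by $v_1$ changes the integral in eq.(\ref{wkb}) by $O(\hbar^{2-\varepsilon})$.

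The transform of $v_1$ follows from the oscillatory integral
\begin{equation}
I(s)=\int_0^\infty y^{s-1}e^{iy}dy=e^{i\pi s/2}\,\Gamma(s)
\end{equation}
at $s=-i\lambda$. Let $\langle f\rangle$ be the same integral with $f(y)$ inserted, divided by $I$. Shifting $s$ and differentiating we get
\begin{equation}
\begin{aligned}
\langle y\rangle&=\lambda, &\langle y\log y\rangle&=\lambda\ell+i,\\
\langle y^2\rangle&=\lambda^2+i\lambda,\qquad &\langle y^2\log y\rangle&=(\lambda^2+i\lambda)\ell+2i\lambda-1,
\end{aligned}
\end{equation}
where
\begin{equation}
\ell=\frac{\Gamma'(-i\lambda)}{\Gamma(-i\lambda)}+\frac{i\pi}2,\qquad
{\rm Im}\,\ell=-\frac1{2\lambda}-\frac\pi{e^{2\pi\lambda}-1}.
\end{equation}
It follows that
\begin{equation}
\Big\langle iw+\frac12yw''\Big\rangle=iQ\lambda^2-2i\lambda^2\ell+\lambda ,
\end{equation}
whose real part is $-2\pi\lambda^2/(e^{2\pi\lambda}-1)$. The constant $Q$, which depends on $R$ and on the gauge, contributes only a phase. This would not be so if the amplitude $A$ were omitted.

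Using $|I|^2=2\pi/[\lambda(1-e^{-2\pi\lambda})]$ we obtain
\begin{equation}
|\gamma_{\nu k}|^2=\frac{J(0)}{2\pi\hbar\,|1-e^{-2\pi\lambda}|}
\Big[1+\hbar J_1\lambda-\frac{4\pi\hbar\lambda^2}{e^{2\pi\lambda}-1}+O(\hbar^{2-\varepsilon})\Big].
\end{equation}
Since $\sigma(\nu)/\hbar=\lambda+2\hbar\lambda^2$ and $J(\nu)=J(0)(1+\hbar J_1\lambda+\cdots)$, this is the expansion of eq.(\ref{main}) for both signs of $\nu$. The statement is proved.

\section{Conclusions}

The reduced momentum of a shell depends on the gauge only through the choice of a stationary time, and this holds for any number of shells. With the time (\ref{b}), outgoing massless shells are canonically equivalent to free particles whose dilation generator is the increase of the horizon area. Their regular modes are then the elementary functions (\ref{mode}) and (\ref{innermode}), and both give the coefficients (\ref{gamma}).

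For one shell, eq.(\ref{main}) replaces the saddle point result over the whole range $0<\omega<M$. It corrects the ratio $|\beta/\alpha|$ and the normalization condition at the order of the back reaction, and it yields the flux directly. At thermal frequencies the Painlev\'e modes give the same formula up to $O(\hbar^{2-\varepsilon})$. For $n$ shells the coefficients factorize and reproduce the imaginary part of the action.

These results are exact within the scheme of \cite{KW}. That scheme keeps only outgoing spherical waves, has no gray body factor and postulates the vacuum of the regular modes. It gives no meaning to the Fourier components with $\sigma<-2M^2$, and so it does not describe the end of the evaporation. For massive shells, which can cross, we have the action (\ref{reduced}) and the relation (\ref{imaginary}), but we have not constructed the modes.

\section*{Appendix A}

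We estimate the error made in replacing $\chi v$ by $v_1$. The units are those of Sect.\ref{late}. The constants may depend on $b$, $k$, $R$, $\chi$ and the range of $\lambda$, but not on $\hbar$.

By eq.(\ref{W}), $t$ equals $-(1+4E)\log E$ plus a function analytic at $E=0$. Hence $E\partial_Et=-1+O(E\log E)$, and $(E\partial_E)^mt=O(E\log E)$ for $m\ge2$. For $t>t_*$ the function $E(t)$ is therefore well defined, and $z/y$ lies between two positive constants. All the $t$ derivatives of $E$ are $O(E)$, and $A$ is bounded together with all its $t$ derivatives.

Take a small $\eta>0$ and a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ above $2$. We split both integrals with $\zeta(\hbar^\eta y)$. Since $\partial_t=-y\partial_y$, the $t$ derivatives of this factor are bounded uniformly in $\hbar$.

On the support of $1-\zeta$ we have $y\ge\hbar^{-\eta}$. The phase $S/\hbar+\lambda t$ has derivative $\lambda-z$, whose modulus is comparable to $y$, and its higher derivatives are $O(y)$. After $m$ integrations by parts the contribution of $\chi v$ is bounded by
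\begin{equation}
C_m\int_{\hbar^{-\eta}}^\infty y^{-m}\,\frac{dy}y=O(\hbar^{m\eta}).
\end{equation}
The same argument applies to $v_1$, whose phase is $y+\lambda t$ and whose amplitude grows as $y^2$ times logarithms. Both contributions are smaller than any power of $\hbar$.

On the support of $\zeta$ we have $E=O(\hbar^{1-\eta})$, so that $\chi=1$ for small $\hbar$. Set $\Lambda=1+|\log\hbar y|$ and note that $w(y)=y^2(B_2-2\log\hbar y)$. From eq.(\ref{tz}),
\begin{equation}
z=y\,\big[1+\hbar w'(y)+O(\hbar^2y^2\Lambda^2)\big].
\end{equation}
The terms neglected in eq.(\ref{v1}) are thus $O(\hbar^2y^2\Lambda^2)$ in $A$, $O(\hbar^2y^3\Lambda^2)$ in $S/\hbar$ and $O(\hbar^2y^4\Lambda^2)$ in the expansion of $e^{i\hbar w}$. Therefore
\begin{equation}
|v-v_1|\le C\hbar^2y^2(1+y)^2\Lambda^2 .
\end{equation}
Integrating with the measure $dy/y$ up to $2\hbar^{-\eta}$ gives $O(\hbar^{2-4\eta}\log^2\hbar)$. For $\eta<\varepsilon/4$ this is $O(\hbar^{2-\varepsilon})$. Since $|I|$ is bounded away from zero on the chosen range of $\lambda$, the same bound holds for the relative error.

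\end{document}
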